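\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\hp}{\mathbin{\hat{+}}}

\begin{document}
\title{Complete Arcs of Prescribed Size \\ in \\ Galois Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em complete arc} in a projective plane is a set of points with no three on a line which is maximal with this property. It is a classical problem to decide for which $k$ the plane $PG(2,q)$ has a complete arc of size $k$. We show that for every large prime power $q$, this is so for every $k$ between $\sqrt{3q\log q-\frac12 q\log\log q}$ and $\frac12q+2$. A comparable interval was previously known for prime $q$, starting at order $q^{3/4}\log q$. Our lower endpoint also improves the best known bound on the smallest size of a complete arc, and proves a conjecture of Bartoli, Davydov, Faina, Kreshchuk, Marcugini and Pambianco for all large $q$.
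\end{abstract}

\section{Introduction}

An {\em arc} in a projective plane is a set of points no three of which are collinear, and a {\em secant} is a line through two of its points. An arc is {\em complete} if its secants cover the plane, so that no point can be added to it. These notions go back to Segre in the 1950s. A complete arc of size $k>3$ in $PG(2,q)$ is equivalent to a linear $[k,k-3,4]_q$ code of covering radius two. Finding the {\em spectrum} of $PG(2,q)$, that is, the set of sizes of its complete arcs, is one of the main problems of the subject (see Hirschfeld and Storme~\cite{HS} and Bartoli, Davydov, Faina, Marcugini and Pambianco~\cite{BDFMP}).

\bigskip

Most constructions follow a suggestion of Segre and Lombardo-Radice, and take nearly all the points from a conic or a cubic. Zirilli~\cite{Z} and Voloch~\cite{V} found many sizes near $q/2$ on cubics. Sz\H{o}nyi~\cite{Sz1,Sz2} showed that the ratios $k/q$ are dense in $[0,\frac12]$ as $q$ varies, and constructed complete arcs of size $O(q^{3/4})$. The closest result to ours is due to Hadnagy~\cite{H}, who for large primes $q$ obtained the sizes from $2.46q^{3/4}\log q$ up to about $q/2$. In~\cite{BDFMP}, arcs of all sizes from about $q/3$ or $q/4$ to about $q/2$ are constructed, and their completeness is checked by computer for small $q$. The exponent $3/4$ is the point at which Weil's estimates stop giving information on the secants.

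\bigskip

Much work has concerned the smallest element $t_2(2,q)$ of the spectrum. Counting gives $t_2(2,q)>\sqrt{2q}$, as observed by Lunelli and Sce. Kim and Vu~\cite{KV} proved $t_2(2,q)\leq\sqrt q(\log q)^{O(1)}$ by the nibble method, and Schillewaert and Verstra\"ete~\cite{SV2} recently obtained a complete arc of size $(1+o(1))\sqrt{3q\log q}$. These theorems do not allow the size of the arc to be prescribed. On the basis of an analysis of the greedy algorithm and extensive computation, Bartoli, Davydov, Faina, Kreshchuk, Marcugini and Pambianco~\cite{B1,B2} conjectured that for all $q$,
\begin{equation}\label{conj}
t_2(2,q)<\sqrt{q(3\log q+\log\log q+\log 3)}+\sqrt{\frac{q}{3\log q}}+3.
\end{equation}

\subsection{Main Theorem}

We prove that the spectrum has no gaps between $q/2$ and a point below all the preceding upper bounds.

\begin{theorem}\label{main}
There exists $q_0$ such that if $q\geq q_0$ is a prime power and $k$ is an integer with
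\[ \sqrt{3q\log q-\tfrac12 q\log\log q}\;\leq\; k\;\leq\;\tfrac12q+2,\]
then $PG(2,q)$ has a complete arc of size exactly $k$.
\end{theorem}

In particular $t_2(2,q)<\sqrt{3q\log q}$ for large $q$, which proves (\ref{conj}) for all but finitely many $q$. For $k\leq q/3$, all our arcs lie on one fixed cubic curve.

\medskip

The plan of the proof comes from the construction of small maximal partial ovoids in generalized quadrangles by Schillewaert and Verstra\"ete~\cite{SV1}. They choose at most one random point on each line through a fixed point, so that no choices conflict. They stop shortly before everything is covered, and deal with the remainder in a second round. Here the lines are replaced by short intervals in the group of a nodal cubic.

It is known that a random subset of a conic of size $O(\sqrt{q\log q})$ can cover the points off the conic, other than a nucleus (see~\cite{Ko,BDMP}). The difficulty is to cover the unused points of the curve itself. Our main new tool, Lemma~\ref{mirror}, does this for {\em every} outcome of the random choices, with a number of extra points fixed in advance. This gives exact control of the size. It also leaves us free to choose each point of the second round so as to cover unusually many points, which is how we pass below $\sqrt{3q\log q}$.

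Section~\ref{prelim} contains the geometric, additive and probabilistic tools, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\subsection{Notation}

Logarithms are natural and $q$ is always assumed large. Asymptotic notation refers to $q\to\infty$ and is uniform in $k$, with absolute implied constants. An event holds {\em a.a.s.} if its probability tends to one. We fix a generator $\omega$ of $\F_q^*$ and put
\[ \Lambda=\log q,\qquad N=q-1,\qquad h=\lfloor (N+5)/3\rfloor,\]
so that $N+3\leq 3h\leq N+5$. For integers $a\leq b$, let $[a,b]=\{a,a+1,\dots,b\}$. Integers are identified with their residues in $\Z_N$ when convenient. We write $S\hp S$ for the set of sums of two distinct elements of $S$.

\section{Preliminaries}\label{prelim}

\subsection{A nodal cubic}

Let $\mC$ be the curve $X_0X_1X_2=X_1^3-X_0^3$. Its points in $PG(2,q)$ are the node $O=(0:0:1)$ and
\[ P_x=(t:t^2:t^3-1),\qquad t=\omega^x,\quad x\in\Z_N.\]
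A line through $O$ contains at most one $P_x$. Any other line has an equation $X_2-e_1X_1+e_2X_0=0$, and meets $\mC$ at the roots of $t^3-e_1t^2+e_2t-1$. So distinct points $P_x,P_y,P_z$ are collinear if and only if $x+y+z=0$ in $\Z_N$. Three distinct elements of $[0,h-1]$ have their sum in $[3,3h-6]\subset[1,N-1]$, and hence
\[ \mH=\{P_x: x\in[0,h-1]\}\]
is an arc. Furthermore, if $s=\omega^x$ and $t=\omega^y$ are distinct, then $P=(a:b:c)$ lies on the line $P_xP_y$ if and only if
\[ F_P(s,t):=a\Bigl(st+\frac1s+\frac1t\Bigr)-b\Bigl(s+t+\frac1{st}\Bigr)+c=0.\]

Curves of this kind are standard in completeness proofs (see for instance~\cite{ABGP}), and we derive what we need in all characteristics. Call $P\notin\mC$ {\em ordinary} if $stF_P$ is absolutely irreducible, and {\em exceptional} otherwise. For an absolutely irreducible curve $\mD$ in the $(s,t)$-plane, other than an axis, call $(i,j)\in\Z_N^2$ {\em degenerate} if $iv(s)+jv(t)=0$ in $\Z_N$ for every place $v$ of $\mD$ over $\overline{\F}_q$.

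\begin{lemma}\label{curve}
There are at most three exceptional points. For every point $P\notin\mC$:
\begin{itemize}
\item[\rm(i)] the curve $F_P=0$ has an absolutely irreducible component over $\F_q$ for which every degenerate pair satisfies $3i=3j=0$;
\item[\rm(ii)] for $\theta\in\F_q^*$, neither $F_P(s,\theta s)$ nor $F_P(s,\theta/s)$ vanishes identically.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(a,b)\neq(0,0)$, and
\[ stF_P=s(as-b)t^2+(a+cs-bs^2)t+(as-b).\]
If $a=0$, Eisenstein's criterion at $s$ applies to the reciprocal polynomial in $t$. So $P$ is ordinary and there is a place with $(v(s),v(t))=(2,-1)$. By symmetry there is one with values $(-1,2)$, and (i) follows. The substitution $(s,t)\mapsto(1/s,1/t)$ reduces the case $b=0$ to this one.

Suppose $ab\neq0$ and let $\sigma=b/a$. At $s=\sigma$ the coefficient of $t$ equals $(a^3+abc-b^3)/a^2$, which is not zero since $P\notin\mC$. So $stF_P$ has no factor in $s$ alone, and by symmetry none in $t$ alone. If $P$ is ordinary, the smooth points $(\sigma,0)$ and $(0,\sigma)$ give places with values $(0,1)$ and $(1,0)$, and (i) follows.

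If $P$ is exceptional, the two roots in $t$ are therefore M\"obius functions $t_1,t_2$ of $s$, with
\[ t_1t_2=\frac1s\qquad\mbox{and}\qquad t_1+t_2=-\frac{a+cs-bs^2}{s(as-b)}.\]
One has its pole at $0$ and the other at $\sigma$, so we may write $t_1=\gamma(s-\sigma)/s$ and $t_2=1/(\gamma(s-\sigma))$. The value of $t_1+t_2$ at infinity gives $\gamma=\sigma$, and its residue at $0$ then gives $\sigma^3=-1$. As $\sigma$ determines $t_1+t_2$, and hence $P$, there are at most three such points. The component $t=\sigma(s-\sigma)/s$ has places with values $(0,1)$ and $(-1,0)$, so it satisfies (i).

For (ii), the coefficients of $s^2$ and $s^{-2}$ in $F_P(s,\theta s)$ are $a\theta$ and $-b/\theta$. If $F_P(s,\theta/s)$ vanishes identically, then $P=(\theta:1:\theta^{-1}-\theta^2)$, which lies on $\mC$.
\end{proof}

\subsection{Complete sets of residues}

Call $S\subset\Z_N$ {\em complete} if no three distinct elements of $S$ have sum zero, and $-x\in S\hp S$ for every $x\notin S$. In this case
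\[ K(S)=\{O\}\cup\{P_x:x\in S\}\]
is an arc of size $|S|+1$ whose secants cover $\mC$. This is a variant of the maximal $3$-independent sets used by Sz\H{o}nyi~\cite{Sz2} and Voloch~\cite{V}. For the equation $x+y=z$, Haviv and Levy~\cite{HL} built complete sets from intervals and progressions. We need a family with enough freedom for a random choice.

\begin{lemma}\label{mirror}
Let $L,M,g$ be positive integers such that
\begin{equation}\label{cond}
M\geq 2L,\qquad 2g\geq h+2L,\qquad g+M+3L+4\leq h.
\end{equation}
Let $Y$ be a set of at least two integers with $Y=g-Y$ and $\min Y=M+L+1$, whose consecutive elements have differences in $[L+1,2L+1]$. Then $Y$ is contained in a complete set of size $|Y|+M+L+h-g$.
\end{lemma}

\begin{proof}
Define
\[ J=[g+L+1,h-1],\qquad T=[0,M]\cup Y\cup J,\qquad A=[g-L,g+L]\setminus\{g\},\]
and let $S=T\cup(-A)$. The four parts of $S$ are disjoint in $\Z_N$, so $S$ has the stated size. We first show that, in the integers,
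\begin{equation}\label{sumset}
T\hp T=[1,2h-3]\setminus A.
\end{equation}
A sum with a term in $J$ exceeds $g+L$. Any other sum with a term in $[0,M]$ is at most $M+\max Y=g-L-1$. For $y,y'\in Y$, the number $y+y'-g$ is the difference of the elements $y$ and $g-y'$ of $Y$, so it is zero or exceeds $L$ in absolute value. Thus $T\hp T$ avoids $A$. On the other hand, $T\hp T$ contains $g=\min Y+\max Y$ and the sets
\begin{align*}
[0,M]\hp[0,M]&=[1,2M-1],\\
[0,M]+Y&=[M+L+1,g-L-1],\\
([0,M]\cup Y)+J&=[g+L+1,h+g-M-L-2],\\
J\hp J&=[2g+2L+3,2h-3].
\end{align*}
Here we used that $[0,M]$ and $J$ each have at least $2L+1$ elements. By (\ref{cond}) there is no gap between the first two intervals, nor between the last two. This proves (\ref{sumset}).

Three distinct elements of $T$ do not sum to zero in $\Z_N$, since $T\subset[0,h-1]$. By (\ref{sumset}), neither do two distinct elements of $T$ and one of $-A$. By (\ref{cond}), $A+A\subset[h,N-1]$ and $A+A+A\subset[1,N-1]$, which excludes the other zero sums.

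Finally let $x\notin S$. If $x\notin[0,h-1]$, then $-x$ lies in $[1,N-h]\setminus A$, and this set is contained in $T\hp T$ since $N-h\leq 2h-3$. If $x\in[M+1,g-M-1]$, then $1\leq|x-y|\leq L$ for some $y\in Y$, so $x+(g-y)\in A$. Otherwise $x\in[g-M,g+L]$, and $x+[0,M]$ contains $g-1$ or $g+L$. In the last two cases $-x\in T+(-A)$, as required.
\end{proof}

\subsection{Character sums}

Let $\chi$ be the character of $\F_q^*$ with $\chi(\omega)=\zeta:=\exp(2\pi\sqrt{-1}/N)$. We use the estimates of Weil~\cite{W} in the following form (see Perel'muter~\cite{P}). They are uniform in $i$ and $j$, because $s^it^j$ has boundedly many distinct zeros and poles.

\begin{proposition}\label{weil}
Let $\mD$ be an absolutely irreducible plane curve over $\F_q$ of degree at most four, other than an axis. Then $\mD$ has $q+O(\sqrt q)$ points $(s,t)\in(\F_q^*)^2$. If $(i,j)$ is not degenerate, the sum of $\chi(s^it^j)$ over these points is $O(\sqrt q)$.
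\end{proposition}

A {\em comb} is a set $\{x\in I: ux\bmod\ell\in I'\}$, where $I$ is an interval of at most $N$ integers, $u\in\Z$, $1\leq\ell\leq q$, and $I'$ is an interval in $\Z_\ell$. It is {\em balanced} if its intersections with the three residue classes modulo $3$ differ in size by at most one.

\begin{lemma}\label{count}
Let $\mD$ be as in Proposition~\ref{weil} and let $V,V'$ be combs. Suppose either that only $(0,0)$ is degenerate, or that $V,V'$ are balanced and all degenerate pairs satisfy $3i=3j=0$. Then
\[ |\{(x,y)\in V\times V':(\omega^x,\omega^y)\in\mD\}|=\frac{|V||V'|}{q}+O(\sqrt q\,\Lambda^4).\]
\end{lemma}

\begin{proof}
Let $\widehat V(i)=N^{-1}\sum_{x\in V}\zeta^{-ix}$. The indicator of $I'$ is a combination of characters of $\Z_\ell$ whose coefficients have absolute sum $O(\Lambda)$. For every real $\theta$, summing geometric series gives
\[ \frac1N\sum_{i\in\Z_N}\Bigl|\sum_{x\in I}e^{2\pi\sqrt{-1}\theta x}\zeta^{-ix}\Bigr|=O(\Lambda).\]
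Hence $\sum_i|\widehat V(i)|=O(\Lambda^2)$, and likewise for $V'$. By Fourier inversion, the required number is
\[ \sum_{i,j\in\Z_N}\widehat V(i)\widehat{V'}(j)\sum_{(s,t)}\chi(s^it^j).\]
The pair $(0,0)$ contributes $|V||V'|/q+O(\sqrt q)$, and the non-degenerate pairs contribute $O(\sqrt q\Lambda^4)$. At most eight pairs remain. For each of them one Fourier coefficient is $O(1/N)$, because the combs are balanced, so they contribute $O(1)$.
\end{proof}

\subsection{Probabilistic inequalities}

Besides the inequalities of Markov and Chebyshev, we need the Chernoff bound (see~\cite{AS}) and the two-sided inequality of Suen~\cite{Su}.

\begin{proposition}\label{chernoff}
If $Z$ is a sum of independent indicator variables and $0<\varepsilon<1$, then $\Pb(Z\leq(1-\varepsilon)\E Z)\leq\exp(-\varepsilon^2\E Z/2)$.
\end{proposition}

\begin{proposition}\label{suen}
Let $(A_i)$ be a finite family of events with probabilities $p_i<1$. Let $\sim$ be the adjacency relation of a graph on the indices, such that any two disjoint subfamilies with no edge between them are independent. Then
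\[ \Bigl|\frac{\Pb(\mbox{no }A_i\mbox{ occurs})}{\prod_i(1-p_i)}-1\Bigr|\leq e^{\Delta}-1,\]
where
\[ \Delta=2\sum_{\{i,j\}:\,i\sim j}\bigl(\Pb(A_i\cap A_j)+p_ip_j\bigr)\prod_{l:\;l\sim i\text{ or }l\sim j}(1-p_l)^{-1}.\]
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{proof}

The main case is $k\leq 2h/3+3$. We assume this throughout, except at the end of Section~\ref{deduce}, where the larger sizes are constructed explicitly.

\subsection{A randomized construction}

Let
\[ m=\bigl\lceil\sqrt{q/\Lambda}\,\bigr\rceil,\qquad n_0=\Bigl\lceil\tfrac12\sqrt{3q\Lambda-\tfrac23q\log\Lambda}\,\Bigr\rceil,\qquad n=n_0+3m+1,\qquad r=k-1-2n.\]
The bounds on $k$ give $r=\Omega(m\log\Lambda)$ and $r\leq 2h/3$. Put
\[ M=\lfloor 2r/7\rfloor,\qquad L=\Bigl\lfloor\frac{h-r-M}{3n}\Bigr\rfloor,\qquad g=h-r+M+L.\]
Since $h/7\leq h-r-M\leq h$, we have $L=\Theta(m)$, and so $L=o(r)$. Also $g\geq 11h/21$ and $g+M\leq h-3r/7+L$. Therefore (\ref{cond}) holds.

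Let $y_0=M+L+1$, $\rho=(g-2y_0)/(2n-1)$ and $w=3\lfloor L/15\rfloor$, so that $\rho\sim 3L/2$ and $w\sim L/5$. Define {\em blocks}, each of size $w$, by
\[ B_i=\{x\in\Z:\ 0\leq x-y_0-i\rho<w\},\qquad 1\leq i<n.\]
Choose any $y_i\in B_i$ for $1\leq i<n$, and let
\[ Y=\{y_i,\,g-y_i:\ 0\leq i<n\}.\]
Consecutive terms of $y_0,\dots,y_{n-1},g-y_{n-1},\dots,g-y_0$ increase by between $\rho-2w$ and $\rho+w$, hence by between $L+1$ and $2L+1$. So Lemma~\ref{mirror} gives a complete set $S\supset Y$ of size $2n+r$. Thus {\em whatever the choice of the $y_i$, the set $K(S)$ is an arc of size $k$ whose secants cover $\mC$}. It remains to choose the $y_i$ so that the points off $\mC$ are covered.

Let $V_0$ be the union of the first $n_0$ blocks, and let $V_1,V_2,V_3$ be the unions of the three following runs of $m$ blocks. The sets $V_j$ and $g-V_j$ lie in $[0,h-1]$. They are combs with $\ell=g-2y_0$ and $u=\pm(2n-1)$, and are balanced since $3$ divides $w$.

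\medskip

{\bf First Round.} Choose $y_i$ uniformly and independently in each block of $V_0\cup V_1$. Let $U$ be the set of points off $\mC$ that lie on none of the lines
\[ P_xP_y,\qquad x\in\{y_i,g-y_i\},\quad y\in\{y_j,g-y_j\},\quad 1\leq i<j\leq n_0.\]
Let $R$ be the set of elements chosen in $V_1$. Note that $U$ and $R$ are independent.

\medskip

{\bf Second Round.} For $x\in V_2\cup V_3$, let $C(x)$ be the set of ordinary points on the lines $P_xP_y$ with $y\in R$. We choose one element $x$ in each block of $V_2\cup V_3$ so that the sets $C(x)$ cover $U$. The blocks of $V_2$ will cover most of $U$, many points at a time, and those of $V_3$ will cover the rest one at a time.

\subsection{Three properties}

Let $\mu=m^2w/q=\Theta(\sqrt q\,\Lambda^{-3/2})$. We shall prove that the following hold a.a.s.\ after the first round.

\begin{description}
\item[\normalfont\scshape Property I.] {\em All points of $U$ are ordinary.}
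\item[\normalfont\scshape Property II.] {\em For every ordinary point $P$, the set $\{x:P\in C(x)\}$ contains at least $\mu/2$ elements of $V_2$ and meets more than $\mu/(10\Lambda)$ blocks of $V_3$.}
\item[\normalfont\scshape Property III.] {\em One can choose an element $x$ in each block of $V_2$ so that the sets $C(x)$ cover all but at most $\sqrt q\,\Lambda^{-3}$ ordinary points of $U$.}
\end{description}

\subsection{Proof of Theorem \ref{main} from Properties I -- III}\label{deduce}

{\bf Sizes $k\leq 2h/3+3$.} Fix an outcome of the first round with Properties I -- III, and make the choices in $V_2$ given by Property III. Take the remaining points $P\in U$ in turn. They are ordinary, and there are fewer than $\mu/(10\Lambda)$ of them. So by Property II, some block of $V_3$ not yet used contains an $x$ with $P\in C(x)$, and we choose this $x$. In the blocks still unused, choose arbitrarily. Now every point off $\mC$ lies on a secant of $K(S)$, which is therefore a complete arc of size $k$.

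\medskip

{\bf Sizes $2h/3+3\leq k\leq h+1$.} Let $d=h+2-k$, so that $1\leq d\leq h/3-1$. Put $T=[0,d]\cup[2d+1,h-1]$ and $S=T\cup\{-2d\}$. Then
\[ T\hp T=[1,2d-1]\cup[2d+1,h+d-1]\cup[4d+3,2h-3]=[1,2h-3]\setminus\{2d\},\]
and $2d-x\in T$ for $x\in[d+1,2d]$. As in Lemma~\ref{mirror}, $S$ is complete, and $|S|=k-1$. Let $P\notin\mC$. The interval $[2d+1,h-1]$ has at least $h/3$ elements, so by Lemmas~\ref{curve}(i) and~\ref{count} it contains $\Omega(q)$ pairs $x,y$ with $F_P(\omega^x,\omega^y)=0$. By Lemma~\ref{curve}(ii), only $O(1)$ of them have $x=y$. Hence $K(S)$ is a complete arc of size $k$.

\medskip

{\bf Sizes $h+2\leq k\leq q/2+2$.} Here we use part of a conic and two points on one of its secants, a type of arc that appears in~\cite[Construction B]{BDFMP}. Let $Q_x=(1:\omega^x:\omega^{2x})$ for $x\in\Z_N$. For distinct $s=\omega^x$ and $t=\omega^y$, the line $Q_xQ_y$ is
\[ stX_0-(s+t)X_1+X_2=0.\]
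It contains one of $A_0=(1:0:-1)$ and $A_1=(1:0:-\omega)$ exactly when $x+y\in\{0,1\}$. The graph on $\Z_N$ defined by this condition is the path $v_0,v_1,\dots,v_{N-1}$ which runs $0,1,-1,2,-2,\dots$.

The integers $\alpha=3k-N-8$ and $\beta=N+5-2k$ are non-negative, with $2\alpha+3\beta=N-1$ and $\alpha+\beta=k-3$. So
\[ I=\{v_0,v_2,\dots,v_{2\alpha},v_{2\alpha+3},v_{2\alpha+6},\dots,v_{N-1}\}\]
is a maximal independent set of the path, of size $k-2$. The line $A_0A_1$ is $X_1=0$, and contains no $Q_x$. It follows that $\{A_0,A_1\}\cup\{Q_x:x\in I\}$ is an arc of size $k$, whose secants cover every $Q_x$ and the line $X_1=0$. The point $(0:1:0)$ lies on $A_0Q_0$ if $q$ is even. If $q$ is odd it lies on $Q_0Q_{N/2}$, and $N/2=v_{N-1}\in I$.

Every other point is $P=(a:1:c)$ with $ac\neq1$ and $(a,c)\neq(0,0)$. It lies on $Q_xQ_y$ when $(s,t)$ is on the curve $t=(s-c)/(as-1)$. On this curve $t$ has a simple zero or pole at some $s\neq0,\infty$, and $s$ has a simple zero, so only $(0,0)$ is degenerate. Now $I$ contains the combs $[-\alpha,0]$ and $\{-\alpha-3i:0\leq i\leq\beta/2\}$, and one of them has $\Omega(q)$ elements. Lemma~\ref{count} gives $\Omega(q)$ solutions with $x,y\in I$, and at most two have $x=y$. So $P$ is covered and the arc is complete. \hfill$\Box$

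\subsection{Probabilities of remaining uncovered}

Properties I and III rest on the fact that $U$ resembles a binomial random set. Let
\[ p=\exp(-2n_0^2/q)\sim q^{-3/2}\Lambda^{1/3}\qquad\mbox{and}\qquad\delta=q^{-1/3}.\]
For $P\notin\mC$, define a graph $G_P$ on $V_0$ by joining $x$ and $y$ if they are in different blocks and $P\in P_{x'}P_{y'}$ for some $x'\in\{x,g-x\}$ and $y'\in\{y,g-y\}$. Then $P\in U$ exactly when no edge of $G_P$ has both ends chosen. Since $\mH$ is an arc, $G_P$ has maximum degree at most two. We write $|G|$ for the number of edges of a graph $G$.

\begin{lemma}\label{indep}
Let $W$ be a set of at most $\Lambda$ points off $\mC$, and let $G=\bigcup_{P\in W}G_P$. Then
\begin{equation}\label{poisson}
\Pb(W\subset U)=(1+O(\delta))\exp(-|G|/w^2).
\end{equation}
If all points of $W$ are ordinary, then $\Pb(W\subset U)=(1+O(\delta))p^{|W|}$.
\end{lemma}

\begin{proof}
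The graph $G$ has maximum degree at most $2\Lambda$, so $|G|\leq\Lambda n_0w=O(\Lambda^2w^2)$. To each edge associate the event that both its ends are chosen, which has probability $w^{-2}$. Declare two events adjacent if their edges meet a common block. Each event is adjacent to $O(\Lambda w)$ others. Two adjacent events are incompatible unless their edges share a vertex, and then they occur together with probability at most $w^{-3}$. So in Proposition~\ref{suen} the products in $\Delta$ are $1+o(1)$, and
\[ \Delta=O\bigl(|G|(\Lambda w^{-3}+\Lambda w\cdot w^{-4})\bigr)=O(\Lambda^3/w)=O(\delta).\]
Since $(1-w^{-2})^{|G|}=(1+O(\delta))\exp(-|G|/w^2)$, this proves (\ref{poisson}).

Now suppose the points of $W$ are ordinary, and put $\kappa=\omega^g$. Elements $x,y$ of different blocks are adjacent in $G_P$ exactly when $(s,t)=(\omega^x,\omega^y)$ is a zero of one of
\begin{equation}\label{four}
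F_P(s,t),\qquad F_P(\kappa/s,t),\qquad F_P(s,\kappa/t),\qquad F_P(\kappa/s,\kappa/t).
\end{equation}
By Lemmas~\ref{curve}(i) and~\ref{count}, applied to the combs $V_0$ and $g-V_0$, each of these vanishes at $|V_0|^2/q+O(\sqrt q\Lambda^4)$ pairs $(x,y)\in V_0^2$. By Lemma~\ref{curve}(ii), each value of $y-x$ accounts for $O(1)$ of the pairs, so only $O(w)$ have $x$ and $y$ in the same block.

We claim that the $4|W|$ irreducible curves given by (\ref{four}) are distinct. In each of these Laurent polynomials the extreme exponents of $s$, and of $t$, are $-1$ and $1$. So two of them define the same curve only if they are proportional. The four substitutions form a group, so we may assume that one of the two is $F_P(s,t)$, and that the other arises from $P'\in W$. The second and third polynomials for $P'$ contain $s/t$ or $t/s$, while $F_P$ does not. In $F_P$ the coefficients of $s$ and $1/(st)$ agree, and so do those of $1/s$ and $st$. For the fourth polynomial this would force $\kappa^3=1$, whereas $0<3g<N$. Finally, $F_{P'}$ is proportional to $F_P$ only if $P'=P$. This proves the claim.

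By B\'ezout's theorem, any two of the curves have $O(1)$ common points. Each edge corresponds to two ordered pairs, and $|V_0|=n_0w$, so
\[ \frac{|G|}{w^2}=\frac{2|W|n_0^2}{q}+O\Bigl(\frac{\sqrt q\,\Lambda^5}{w^2}\Bigr)=-|W|\log p+O(\delta).\]
The second statement now follows from (\ref{poisson}).
\end{proof}

\subsection{Proof of Property I}

Let $P$ be exceptional. Apply Lemma~\ref{count} to $V_0\times V_0$ and the component from Lemma~\ref{curve}(i). Discarding the $O(w)$ pairs within a block, we find $|G_P|\geq(1-o(1))|V_0|^2/(2q)$. So $|G_P|/w^2=\Omega(\Lambda)$, and $\Pb(P\in U)\to0$ by (\ref{poisson}). There are at most three exceptional points, so Property I holds a.a.s. \hfill$\Box$

\subsection{Proof of Property II}

Fix an ordinary point $P$ and $j\in\{2,3\}$. Since $\mH$ is an arc, the pairs $(x,y)\in V_j\times V_1$ with $P\in P_xP_y$ form a matching. By Lemma~\ref{count}, its size is $(1+o(1))(mw)^2/q=(1+o(1))\mu w$. We have $P\in C(x)$ exactly when $x$ is matched to an element of $R$.

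For $j=2$, the number of such $x$ is a sum of independent indicators, one for each block of $V_1$, and has mean $(1+o(1))\mu$. By Proposition~\ref{chernoff}, it is less than $\mu/2$ with probability at most $e^{-\mu/10}$.

For $j=3$, fix a family of $\lfloor\mu/(10\Lambda)\rfloor$ blocks of $V_3$. At least $\mu w/2$ pairs of the matching avoid these blocks. The probability that none of these pairs has its second entry in $R$ is at most $e^{-\mu/2}$. There are at most $q^{\mu/(10\Lambda)}=e^{\mu/10}$ families. Summing over the families and over $P$, Property II fails with probability $O(q^2e^{-\mu/10})=o(1)$. \hfill$\Box$

\subsection{Proof of Property III}

Fix $R$ satisfying Property II. This does not change the distribution of $U$. Since $\mH$ is an arc, the lines $P_xP_y$ with $x\in V_2$ and $y\in R$ are distinct. Each has between $q-5$ and $q-1$ ordinary points, so for distinct $x,x'\in V_2$,
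\begin{equation}\label{cones}
m(q-5)\leq|C(x)|\leq mq\qquad\mbox{and}\qquad|C(x)\cap C(x')|\leq m^2.
\end{equation}

\medskip

{\bf Notation.} Let
\[ D=\lceil\Lambda^{9/10}\rceil,\qquad \nu=q^2p\sim\sqrt q\,\Lambda^{1/3},\qquad\lambda=mqp\sim\Lambda^{-1/6}.\]
The expected size of $C(x)\cap U$ is only about $\lambda$, and we shall use the rare $x$ for which this size is at least $D$. A {\em flag at $x$} is a sequence $(x,Q_1,\dots,Q_D)$, where $x\in V_2$ and $Q_1,\dots,Q_D$ are distinct points of $C(x)\cap U$. The flags of a block are the flags at its elements.

\medskip

{\bf Concentration.} We first show that the numbers of flags are close to their means.

\medskip

{\bf Claim.} {\em Let $X\subset V_2$ with $|X|\geq q^{2/5}$.
\begin{itemize}
\item[\rm(a)] If $Z$ counts the flags at elements of $X$, and $z=|X|\lambda^D$, then $\E((Z-z)^2)=O(\delta z^2)$.
\item[\rm(b)] Suppose $P\in C(x)$ for all $x\in X$. If $Z$ counts the flags at elements of $X$ with $Q_1=P$, and $z=|X|\lambda^{D-1}$, then $\E((Z-z)^2\mid P\in U)=O(\delta z^2)$.
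\end{itemize}}

{\it Proof of claim.} In (a) put $d=D$. In (b) put $d=D-1$, delete $P$ from each $C(x)$, and condition on $P\in U$. In both cases $Z$ counts an element $x\in X$ together with a sequence of $d$ distinct points of $C(x)\cap U$. By Lemma~\ref{indep}, any $j\leq2d$ of the points concerned all lie in $U$ with probability $(1+O(\delta))p^j$. So (\ref{cones}) gives $\E Z=(1+O(\delta))z$.

Given $x,x'\in X$, the number of pairs of sequences from $C(x)$ and $C(x')$ with exactly $j$ common points is at most $d^{2j}|C(x)\cap C(x')|^j(mq)^{2d-2j}$. Therefore
\[ \E(Z^2)\leq(1+O(\delta))\lambda^{2d}\sum_{x,x'\in X}\sum_{j=0}^d\theta_{xx'}^j,\qquad\mbox{where}\quad\theta_{xx'}=\frac{d^2p\,|C(x)\cap C(x')|}{\lambda^2}.\]
If $x\neq x'$, then $\theta_{xx'}\leq d^2/\nu=O(\delta)$, and the inner sum is $1+O(\delta)$. If $x=x'$, then $\theta_{xx}\leq d^2/\lambda\leq\Lambda^2$, and the inner sum is at most $(D+1)\Lambda^{2D}=q^{o(1)}$. As $|X|\geq q^{2/5}$, we obtain $\E(Z^2)\leq(1+O(\delta))z^2$. Together with the estimate for $\E Z$, this proves the claim. $\diamond$

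\medskip

{\bf Heavy blocks and poor points.} Call a block of $V_2$ {\em heavy} if it has more than $2w\lambda^D$ flags, and {\em light} otherwise. Since $Z\leq2(Z-z)^2/z$ whenever $Z\geq2z$, part (a) shows that the expected total number of flags in heavy blocks is $O(\delta mw\lambda^D)$.

Let $\varphi=D\mu\lambda^{D-1}/8$, and call an ordinary point of $U$ {\em poor} if it occurs in fewer than $\varphi$ flags of light blocks. The number of flags containing $P$ is $D$ times the number with $Q_1=P$. By Property II, we may apply (b) to $X=\{x\in V_2:P\in C(x)\}$, which has at least $\mu/2$ elements. By Chebyshev's inequality, given $P\in U$, the probability that $P$ occurs in fewer than $2\varphi$ flags is $O(\delta)$. Every other poor point occurs in at least $\varphi$ flags of heavy blocks. Hence the expected number of poor points is
\[ O(\delta\nu)+O\Bigl(\frac{D\cdot\delta mw\lambda^D}{\varphi}\Bigr)=O(\delta\nu),\]
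where we used $mw\lambda/\mu=\nu$. Also $\E|U|=O(\nu)$ by Lemma~\ref{indep}. By Markov's inequality, a.a.s.\ $|U|\leq\nu\Lambda$ and there are at most $q^{1/4}$ poor points. Fix such an outcome.

\medskip

{\bf The choice in $V_2$.} In each light block that has a flag, pick one of its flags uniformly and independently, and choose the element $x$ of that flag. Choose arbitrarily in the other blocks. Each flag of a light block is picked with probability at least $1/(2w\lambda^D)$. So an ordinary point of $U$ which is not poor lies in none of the chosen sets $C(x)$ with probability at most
\[ \exp\Bigl(-\frac{\varphi}{2w\lambda^D}\Bigr)=\exp\Bigl(-\frac{Dm^2}{16q\lambda}\Bigr)\leq\exp\bigl(-\Lambda^{1/15}/17\bigr).\]
For some choice, therefore, the number of ordinary points of $U$ left uncovered is at most
\[ q^{1/4}+\nu\Lambda\exp\bigl(-\Lambda^{1/15}/17\bigr)\leq\sqrt q\,\Lambda^{-3}.\]
This proves Property III, and completes the proof of Theorem~\ref{main}. \hfill$\Box$

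\section{Concluding remarks}

$\bullet$ Theorem~\ref{main} says nothing about sizes above $q/2+2$, or about those between $\sqrt{2q}$ and our lower endpoint. We have not estimated $q_0$, so (\ref{conj}) remains open for finitely many $q$. The gain over $\sqrt{3q\log q}$ is of lower order. To reduce the constant $\sqrt3$ by this method, the second round would have to cover $q^{1/2+\varepsilon}$ points that appear to have no structure. This suggests the following question.

\medskip

{\bf Problem 1.} {\em Is $t_2(2,q)\sim\sqrt{3q\log q}$ as $q\to\infty$ through the primes?}

\bigskip

$\bullet$ The theorem of Kim and Vu~\cite{KV} holds in every projective plane of large order, whereas our control of the exact size depends on the group of a cubic.

\medskip

{\bf Problem 2.} {\em Does the spectrum of every projective plane of order $q$ contain an interval whose length tends to infinity with $q$?}

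\end{document}
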